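\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{tikz}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{problem}{Problem}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Plane-Cover-Decomposable Polygons Need Not be Totally-Cover-Decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an open hexagon such that every sufficiently thick covering of the whole plane with its translates can be decomposed into $k$ coverings, although there are arbitrarily thick coverings of finite sets that cannot be decomposed even into two. This answers a question of P\'alv\"olgyi from 2010. The example comes from a criterion that decides plane-cover-decomposability for a large class of concave polygons, including all polygons in general position that have no acute angle.
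\end{abstract}

\medskip

\section{Introduction}
A family of planar sets is an {\em $m$-fold covering} of a set if each point of the set belongs to at least $m$ members. To {\em decompose} it into $k$ coverings means to partition it into $k$ subfamilies, each of which covers the set. All polygons in this paper are simple and open.

\medskip

\noindent {\bf Definition.} A polygon $P$ is {\em plane-cover-decomposable} if for some $m$ every $m$-fold covering of the plane with translates of $P$ can be decomposed into two coverings. It is {\em plane-cover-decomposable into many coverings} if for every $k$ there is an $m(k)$ that works for $k$ coverings. It is {\em totally-cover-decomposable} if for some $m$ every $m$-fold covering of every subset of the plane with translates of $P$ can be decomposed into two coverings.

\medskip

P\'alv\"olgyi \cite[Question 4.13]{Pth} asked whether a polygon can be plane-cover-decomposable without being totally-cover-decomposable. Our main result is that it can.

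\begin{thm}\label{main}
The hexagon with vertices $(0,0)$, $(0,2)$, $(1,1)$, $(2,5)$, $(6,4)$, $(8,0)$ is plane-cover-decomposable into many coverings. On the other hand, for every $m$ there is an $m$-fold covering of a finite set with finitely many of its translates that cannot be decomposed into two coverings. The same holds for all hexagons sufficiently close to this one.
\end{thm}

We derive this from two general theorems, which we state after recalling the background. The surveys \cite{DKPPT,PPT} describe the area in detail.

The problem of determining the plane-cover-decomposable sets is due to Pach \cite{P80}. Convex polygons have this property \cite{P86,TT07,PT10}, and for them $m(k)=O(k)$ \cite{GV}. Concave quadrilaterals do not have it \cite{PTT09}, and neither do discs \cite{PP}. For coverings of arbitrary sets with finitely many translates of a polygon, the answer depends only on the angles. For a convex vertex $v$, let $K_v$ be the closed angle at $v$, translated so that its apex is the origin, and let
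$$A_v=\{n:\ |n|=1,\ n\cdot x\le 0 \text{ for all } x\in K_v\}$$
be the arc of its outer normals. Two convex vertices $v,w$ form a {\em special pair} if the interiors of $A_v$ and $A_w$ intersect and neither arc contains the other. Without a special pair, thick finite coverings are decomposable \cite{PT10}, while a special pair yields arbitrarily thick finite coverings that are not \cite{P10}. P\'alv\"olgyi \cite{P10} could extend the latter to coverings of the plane for many concave polygons, but not for all. To our knowledge, no polygon with a special pair was known to be plane-cover-decomposable.

It turns out that for coverings of the plane the positions of the vertices also matter. Call a special pair $v,w$ {\em narrow} if the arc $A_v\cup A_w$ is shorter than $\pi$. This is automatic if the polygon has no acute angle. Let $B_{vw}$ consist of the convex vertices $p$ for which $A_p$ meets $-(A_v\cap A_w)$, and of the closed sides whose outer normal lies in $-(A_v\cap A_w)$. Thus $B_{vw}$ is the part of the boundary that faces away from both vertices. Call the pair {\em shielded} if
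$$B_{vw}+(w-v)\subset P\qquad\text{or}\qquad B_{vw}+(v-w)\subset P,$$
see Figure \ref{fig}.

\begin{thm}\label{pos}
If no two sides of a polygon are parallel and all of its special pairs are narrow and shielded, then it is plane-cover-decomposable into many coverings.
\end{thm}

A polygon is in {\em general position} if no two segments spanned by its vertices are parallel, and $u+w-v$ is not on its boundary for any vertices $u,v,w$ with $v\notin\{u,w\}$.

\begin{thm}\label{neg}
If a polygon in general position has a special pair that is not shielded, then it is not plane-cover-decomposable.
\end{thm}

Hence {\em a polygon in general position whose special pairs are narrow is plane-cover-decomposable if and only if they are all shielded.}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[thick,fill=gray!15] (0,0)--(0,2)--(1,1)--(2,5)--(6,4)--(8,0)--cycle;
\draw[->,dashed] (0,2)--(5.9,3.97);
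\draw[->,dashed] (0,0)--(5.9,1.97);
\fill (0,0) circle (2.5pt) node[left] {$p$};
\fill (0,2) circle (2.5pt) node[left] {$v$};
\fill (6,4) circle (2.5pt) node[above right] {$w$};
\fill (6,2) circle (2.5pt);
\end{tikzpicture}
\caption{The hexagon of Theorem \ref{main}. Its only special pair is $v,w$. Here $B_{vw}=\{p\}$, and $p+(w-v)$ is an interior point.}\label{fig}
\end{figure}

Theorem \ref{pos} is proved in Section \ref{secpos}, and Theorems \ref{neg} and \ref{main} in Section \ref{secneg}. The central step, Claim \ref{key}, uses the idea of Keszegh and P\'alv\"olgyi \cite{KP} for octants. They divide the plane into regions and single out important points, so that a wedge meeting a region contains an important point assigned to it. A wedge with many points then has many points in one region or has many important points, and the two cases are handled by separate colorings. We also use their result, and that of Gibson and Varadarajan, in the following forms.

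\begin{thm}[\cite{KP}]\label{oct}
For every $k$ there is an $m$ such that every finite set in $\R^3$ has a $k$-coloring in which all colors appear in each octant $\{x\le a,\,y\le b,\,z\le c\}$ that contains at least $m$ of the points.
\end{thm}

\begin{thm}[\cite{GV}]\label{gv}
For every convex polygon $D$ there is a $c_D$ such that, for every $k$, every finite planar set has a $k$-coloring in which all colors appear in each translate of $D$ that contains at least $c_Dk$ of the points.
\end{thm}

\section{Proof of Theorem \ref{pos}}\label{secpos}

\subsection{Definitions and Notations}
We use the dualization of Pach \cite{P86}. Put $Q=-P$, and represent the family $\{P+x:x\in X\}$ by the multiset $X$. The family is an $m$-fold covering of the plane if and only if every translate of $Q$ contains at least $m$ points of $X$. A decomposition into $k$ coverings is a $k$-coloring of $X$ in which every translate of $Q$ contains all colors. The hypotheses of our theorems are invariant under reflection in a point, so from now on vertices, sides, $K_v$, $A_v$ and $B_{vw}$ refer to $Q$.

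A {\em wedge} is a translate of some $K_v$. It has the form $\{l_1\le a,\ l_2\le b\}$, where $l_1,l_2$ are the inner products with the endpoints of $A_v$. Its {\em boundary lines} are $l_1=a$ and $l_2=b$. The {\em trace} of a set is its intersection with the point set at hand.

Two families $\F,\G$ of planar sets are {\em $f$-compatible} if for every $r$, every finite multiset can be colored red and blue so that each member of $\F$ with at least $f(r)$ points has $r$ red points, and each member of $\G$ with at least $f(r)$ points has $r$ blue points. A family whose members are nested is $f$-compatible with any family for $f(r)=2r$. Indeed, it is enough to color red $r$ points of its smallest trace of size at least $r$, and all other points blue.

The next two claims are essentially due to P\'alv\"olgyi and T\'oth \cite{PT10}. We include proofs of the forms that we need.

\begin{claim}\label{many}
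For every $f$, $s$ and $k$ there is an $m_0$ with the following property. If at most $s$ families are given, and any two of them (equal or not) are $f$-compatible, then every finite multiset has a $k$-coloring in which each member of these families with at least $m_0$ points contains all colors.
\end{claim}

\begin{proof}
List each family $k$ times, once for each color. To each entry $\F_i$ of the list assign a set $X_i$, initially the whole multiset. For each pair $i<j$ in turn, color $X_i\cap X_j$ red and blue using the compatibility of $\F_i$ and $\F_j$. Then delete the blue points from $X_i$ and the red points from $X_j$. If the coloring is chosen for the parameter $r$, then a member of $\F_i$ that had $f(r)+r$ points in $X_i$ keeps at least $r$ of them, and likewise for $j$. There are at most $\binom{sk}{2}$ steps. So for a suitable $m_0$ and suitable parameters, each member of $\F_i$ with at least $m_0$ points still meets $X_i$ at the end. The sets $X_i$ are now disjoint. Give $X_i$ the color of its entry, and color the remaining points arbitrarily.
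\end{proof}

\begin{claim}\label{nonspecial}
If the convex vertices $v,w$ do not form a special pair (possibly $v=w$), then the translates of $K_v$ and the translates of $K_w$ are $f$-compatible for some $f$.
\end{claim}

\begin{proof}
Each of the finitely many traces can be cut out by a wedge with no point on its boundary. So we may perturb the points and suppose that no two of them are on a line parallel to a side.

If $A_v$ and $A_w$ have disjoint interiors, then $K_v$ and $K_w$ are two angles of some convex polygon. Scale the point set down, apply Theorem \ref{gv} with $2r$ colors, and call $r$ of the colors red and the others blue.

Otherwise we may suppose that $K_v\subset K_w$ and that $K_w$ is the quadrant $\{x\le0,\,y\le 0\}$. Then a translate of $K_v$ containing a point $a$ and a point $b$ southeast of $a$ contains the axis-parallel rectangle spanned by them.

List the traces of translates of $K_w$ that have exactly $3r$ points, ordering the apices from northwest to southeast. Every larger trace contains one of them. The traces containing a given point form an interval of this list. If the interval of $a$ entirely precedes the interval of $b$, then $b$ is southeast of $a$. Color blue a smallest set that has at least $r$ points in each listed trace, and color the rest red. No listed trace has more than $2r$ blue points, since the $r$ reaching furthest to the left and the $r$ reaching furthest to the right make the others superfluous. So each listed trace has at least $r$ red points.

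If an interval $J$ of the list contains more than $2r$ blue intervals, then it contains a red interval. For otherwise each red interval meeting $J$ contains an end of $J$. Take from each end the $r$ red intervals that reach furthest into $J$. These cover $J$ at least $r$ times, and exchanging them for the blue intervals in $J$ gives a smaller blue set, a contradiction.

Now let a translate of $K_v$ contain $2r\cdot r(2r+3)$ blue points. Among their intervals there are $r(2r+3)$ pairwise disjoint ones. Divide these into $r$ consecutive groups of size $2r+3$. Strictly between the first and the last interval of each group there is a red interval, and its point belongs to our translate. Thus $f(r)=2r^2(2r+3)+r$ works.
\end{proof}

\subsection{Regions and Important Points}
For a special pair, Claim \ref{nonspecial} is false. We show that it becomes true if the two kinds of apices are arranged along different directions.

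\begin{claim}\label{key}
Let $K,K'$ be two wedges with apex at the origin whose four boundary lines are pairwise non-parallel, and let $0<\theta\le\pi/2$. There is an $f$, depending only on $K,K'$ and $\theta$, with the following property. Let $Z,Z'\subset\R^2$ be such that every line through two points of $Z$ makes an angle at least $\theta$ with every line through two points of $Z'$. Then $\F=\{z+K:z\in Z\}$ and $\G=\{z'+K':z'\in Z'\}$ are $f$-compatible.
\end{claim}

\begin{proof}
Fix $r$ and a finite multiset $X$. Keeping one wedge for each trace, we may suppose that $Z$ and $Z'$ are finite and nonempty. Choose a closest pair $z_0\in Z$, $z_0'\in Z'$, and move the origin to $z_0$. For all $z\in Z$ and $z'\in Z'$,
\begin{equation}\label{apart}
|z|\sin\theta\le |z-(z'-z_0')|\le |z-z'|+|z_0'|\le 2|z-z'|.
\end{equation}

We first define the regions. Let $\eta$ be a small number such that $2\pi/\eta$ is an integer. Cut the plane, without the origin, into sectors of angle $\eta$ and into rings bounded by the circles of radii $(1+\eta)^j$, $j\in\mathbb Z$. A {\em region} is the intersection of a sector and a ring. The diameter of a region containing $x$ is at most $3\eta|x|$.

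A wedge is {\em close} to a region $R$ if both of its boundary lines meet $R$. In this case its apex $z$ satisfies $|z-x|\le c\eta|x|$ for all $x\in R$, where $c$ depends only on $K$ and $K'$. We require that $c\eta<\frac15\sin\theta$. Then each wedge is close to a bounded number of regions. Moreover, no region is close both to a member of $\F$ and to a member of $\G$, as their apices would violate (\ref{apart}). We also require that $3\eta$ is smaller than the angle between any two of the four boundary lines of $K$ and $K'$.

Consider the four linear functions defining $K$ and $K'$. In each region that meets $X$, mark for each of these functions one point of $X$ where it is smallest. The marked points are the {\em important} points. If a wedge meets $R$ and is not close to it, then within $R$ it is described by just one of its two inequalities. Therefore, {\em a wedge that contains a point of $X\cap R$ and is not close to $R$ contains an important point of $R$.}

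Next we define the coloring. Points at the origin are colored alternately red and blue. The unimportant points are colored in each region $R$ separately. Suppose that no member of $\F$ is close to $R$. For each of the two functions defining $K$, color red the $r$ unimportant points of $R$ with the smallest values (all of them if there are fewer), and color the rest blue. If some member of $\F$ is close to $R$, then no member of $\G$ is, and we do the same with the roles of the families and the colors exchanged. In both cases a wedge with $3r$ unimportant points in $R$ has $r$ points of the color it needs.

To color the important points, choose $q$ with $(1+\eta)^{q-1}\sin\eta>1$. Classify them by their sector, by the index of their ring modulo $q$, and by the first function for which they were marked. The number of classes is bounded. In one class, the distances of any two points from the origin differ by a factor larger than $1/\sin\eta$.

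For at least three of our four functions, the zero line makes an angle at least $\eta$ with every ray of the sector of the class. Such a function has constant sign on the sector, and its absolute value at $x$ is between $|x|\sin\eta$ and $|x|$. So on the class it is a strictly monotone function of $|x|$. If $l$ is the fourth function, then the map
$$x\mapsto (|x|,\,-|x|,\,l(x))$$
turns the trace of every member of $\F\cup\G$ on the class into the trace of an octant. Color each class by Theorem \ref{oct} with $2r$ colors, and call $r$ of these red and the others blue.

Finally, take a member of $\F\cup\G$ with many points. If it has $2r$ points at the origin, or $3r+4$ points in one region, then we are done. Otherwise it has points in many regions. It is close to boundedly many of them, so it contains many important points, and hence many from one class. Then it has $r$ points of both colors. All bounds depend only on $K,K',\theta$ and $r$.
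\end{proof}

\subsection{The Proof}
Fix $k$, and suppose that every translate of $Q$ contains at least $m$ points of $X$. As $P$ is open, each closed unit square is covered $m$ times by finitely many of the given translates. We may therefore suppose that bounded sets contain finitely many points of $X$, since the discarded translates can be colored arbitrarily.

We will divide the plane into cells and assign a bounded number of families of wedges and halfplanes to each cell. Then we will show that these families are pairwise compatible, and color each cell by Claim \ref{many}. The threshold $m_0$ is the one supplied by that claim. The number of families and the compatibility function will depend only on $Q$, so this is not circular.

\medskip

\noindent{\bf Pieces.} Take a square grid with a small side length $\delta$, depending only on $Q$. Its half-open squares $C$ are the {\em cells}, and they partition $X$. A cell is {\em heavy} if it has at least $m_0$ points. We use the closed squares $T$ of the same grid to group the translation vectors $t$ of the sets $Q+t$. Let $T^+$ be the closed square concentric with $T$ and $\Lambda$ times larger. The constant $\Lambda>1$ is chosen so that if both boundary lines of a translate of some $-K_v$ meet $T$, then its apex is in $\inte T^+$. It does not depend on $\delta$, and neither do the constants in the notation $O(\delta)$ below.

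Call $T$ {\em easy} if $\overline C-T^+\subset Q$ for some heavy cell $C$, and {\em hard} otherwise. Let $T$ be hard and $C$ be heavy. If $\delta$ is small, then on the square $\overline C-T^+$ the polygon $Q$ is empty or coincides with one of the following:
\begin{itemize}
\item the open halfplane belonging to a side that meets the square;
\item the union of two such halfplanes, near a reflex vertex;
\item the open angle at a convex vertex within distance $O(\delta)$ of the square.
\end{itemize}
Each halfplane or angle $V$ that occurs here gives a {\em piece} $(C,V)$ of $T$. It satisfies $C\cap(V+t)\subset Q+t$ for all $t\in T^+$. Each hard square has a bounded number of pieces, and each cell occurs in a bounded number of pieces.

Fix a hard square $T$, and denote its pieces by $(C_i,V_i)$. Let $K_i$ be the closure of $V_i$, translated so that its apex (for a halfplane, its boundary) is at the origin. Let $A_i$ be the set of outer normals of $K_i$, which is a single point for a halfplane.

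Suppose that a translate of $Q$ meets at most $N$ cells, and let $m=2Nm_0$. Then for every $t\in T^+$ there is an $i$ such that $V_i+t$ has $m_0$ points in $C_i$. Since $T^+$ is compact and the sets $V_i$ are open, this remains true if each $V_i$ is replaced by a suitable translate $W_i\subset V_i$ of $K_i$. Thus the closed sets
$$H_i=\{t\in\R^2:\ W_i+t \text{ contains at least } m_0 \text{ points of } X\cap C_i\}$$
cover $T^+$. They satisfy $H_i-K_i\subset H_i$.

\medskip

\noindent{\bf Discarding unnecessary wedges.} For $i=1,2,\dots$ in turn, put
$$D_i=T^+\setminus\Big(\bigcup_{j<i}G_j\cup\bigcup_{j>i}H_j\Big),\qquad G_i=D_i-K_i .$$
By induction $G_i\subset H_i$, and $G_1,\dots,G_i,H_{i+1},\dots$ cover $T^+$. Let $Y_i$ be the closure of $T^+\setminus\bigcup_{j\ne i}G_j$. Then $D_i\subset Y_i\subset H_i$, so the sets $Y_i-K_i$ cover $T^+$. Note that $Y_i$ is compact and avoids $\inte G_j$ for $j\ne i$.

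Let $i$ be the piece of a convex vertex. Call $z\in Y_i$ {\em minimal} if $(z+K_i)\cap Y_i=\{z\}$. Every $y\in Y_i$ belongs to $z-K_i$ for some minimal $z$, as one sees by minimizing a normal from $\inte A_i$ over $(y+K_i)\cap Y_i$. Let $Z_i$ be the set of minimal points in $\inte T^+$. The difference of two points of $Z_i$ is not in $\pm K_i$, so it is perpendicular to some $n\in\inte A_i$.

The minimal points on the boundary of $T^+$ can be replaced by at most two points. Write $z-K_i=\{l_1\ge l_1(z),\ l_2\ge l_2(z)\}$. If $z$ is on the boundary of $T^+$ and this set meets $T$, then by the choice of $\Lambda$ one of its two inequalities holds on all of $T$. Among the $z\in Y_i$ for which the first inequality holds on $T$, take one with the smallest $l_2(z)$, and do the same with the indices exchanged. Call these points {\em extra}. We have obtained the following.
\begin{quote}
$(*)$ For every $t\in T$ there is a piece $i$ such that either $K_i$ is a halfplane and $t\in H_i$, or $t\in z-K_i$ for some $z\in H_i$ that is extra or belongs to $Z_i$.
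\end{quote}

Cut the unit circle at the normals of the sides of $Q$ and at their negatives. The cut points and the open arcs between them are called {\em atoms}. Let $n^\perp$ be $n$ rotated by $\pi/2$. For an atom $E$, write $z\to_E z'$ if $z'-z=\lambda n^\perp$ for some $\lambda>0$ and $n\in E$. The next claim is where we exploit that all translates of $Q$ have many points.

\begin{claim}\label{three}
Let $E\subset\inte A_i$ be an atom such that $-E$ is disjoint from $A_j$ for every piece $j$ of $T$. Then there are no $z^-,z,z^+\in Z_i$ with $z^-\to_E z\to_E z^+$.
\end{claim}

\begin{proof}
Suppose that there are such points. Call a piece $j$ {\em upper} if $E\subset\inte A_j$. The arcs of two upper pieces are nested or belong to a special pair, which is narrow. The union of the arcs of all upper pieces is the union of two of them, so it is shorter than $\pi$. Hence there is a vector $e$ that lies in $\inte K_j$ for every upper $j$, including $j=i$.

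We show that for each $j\ne i$ there is a $y\in\{z^-,z,z^+\}$ such that
\begin{equation}\label{inside}
z+\varepsilon e-y\in\inte K_j\qquad\text{for all small }\varepsilon>0.
\end{equation}
If $j$ is upper, take $y=z$. Otherwise $A_j$ avoids $-E$, and it either avoids $E$ or has the one-point atom $E$ as an endpoint. So $u\cdot n^\perp$ is nonnegative for all $u\in A_j$ and $n\in E$, or nonpositive for all of them, and it vanishes only if $u=n$. Take $y=z^+$ in the first case and $y=z^-$ in the second. Then $u\cdot(z-y)\le0$ for all $u\in A_j$. Equality implies $u\in E\subset A_i$, and thus $u\cdot e<0$. Applying this to the endpoints $u$ of $A_j$ gives (\ref{inside}).

If $z+\varepsilon e$ belonged to $G_j$, then (\ref{inside}) would give $y\in\inte G_j$, which is impossible for $y\in Y_i$. So for small $\varepsilon$ the point $z+\varepsilon e$ is in $T^+$ and in no $G_j$ with $j\neq i$. It is therefore in $Y_i$, contradicting the minimality of $z$.
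\end{proof}

Divide $Z_i$ into {\em classes} by recording, for each atom $E$, whether $z\to_E z'$ holds for some $z'\in Z_i$. The number of classes is bounded. If $E$ is as in Claim \ref{three}, then $z\to_E z'$ never holds within a class. Indeed, $z'$ would have a successor just as $z$ does, giving a forbidden triple.

\medskip

\noindent{\bf The families of a cell.} To a cell $C$ we assign the following families.
\begin{enumerate}
\item For each side of $Q$, all closed halfplanes with the outer normal of that side.
\item For each hard square and each of its vertex pieces $i$ with $C_i=C$, the one-element families $\{W_i+z\}$, where $z$ is extra.
\item For the same pieces and each class $Z$ of $Z_i$, the family $\{W_i+z:z\in Z\}$.
\end{enumerate}
Their number is bounded in terms of $Q$. We claim that they are pairwise $f$-compatible for an $f$ depending only on $Q$. Families of the first two kinds are nested. By Claim \ref{nonspecial}, it remains to consider two families of the third kind whose vertices $v,w$ form a special pair. Let them come from piece $i$ of $T$ and piece $i'$ of $T'$, respectively. The pair is shielded, so by symmetry we may suppose that $B_{vw}+(w-v)\subset Q$.

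For $t\in T^+$ and $t'\in T'^+$, both $t+v$ and $t'+w$ are within distance $O(\delta)$ of $C$. Hence $t-t'=w-v+O(\delta)$. Suppose that for some piece $j$ of $T$ the set $A_j$ meets $-(A_v\cap A_w)$. This piece belongs to a vertex or a side in $B_{vw}$, so $\overline{C_j}-T^+$ lies within distance $O(\delta)$ of $B_{vw}$. Then $\overline{C_j}-T'^+$ lies within distance $O(\delta)$ of the compact subset $B_{vw}+(w-v)$ of $Q$. For small $\delta$ it is contained in $Q$. As $C_j$ is heavy, $T'$ is easy, a contradiction.

So no $A_j$ meets $-(A_v\cap A_w)$. Let $E\subset\inte A_v$ be an atom whose closure meets $A_w$. If some $A_j$ met $-E$, then it would contain the closure of $-E$, which is impossible. Thus Claim \ref{three} applies to $E$.

It follows that the differences of the apices in our first family are perpendicular to vectors from the remaining atoms of $\inte A_v$. The closures of these atoms are disjoint from $A_w$. They are also disjoint from $-A_w$, because the pair is narrow. The differences of the apices in the second family are perpendicular to vectors from $A_w$. So the angle condition of Claim \ref{key} holds with a $\theta$ depending only on $Q$. The vertices $v$ and $w$ are not adjacent, since their arcs overlap, so their four sides are pairwise non-parallel. By Claim \ref{key}, the two families are compatible.

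Now color the points of each cell by Claim \ref{many}. A heavy cell contains all colors, as it lies in a halfplane of the first kind. Take any translate $Q+t$, and let $t\in T$. If $T$ is easy, then $Q+t$ contains a heavy cell. If $T$ is hard, then by $(*)$ there is a piece $i$ such that $W_i+t$ contains a member of a family of $C_i$ with at least $m_0$ points in $C_i$. These points are in $Q+t$, and all colors appear among them. This proves Theorem \ref{pos}. \hfill$\Box$

\section{Proofs of Theorems \ref{neg} and \ref{main}}\label{secneg}
We continue in the dual setting. The following construction is due to P\'alv\"olgyi \cite{P10}.

\begin{claim}\label{tree}
Let $v,w$ be a special pair, let $n$ be interior to $A_v\cap A_w$, and let $L$ be the line $n\cdot x=0$. For all $m$ and $\varepsilon>0$ there are finite sets $X_0\subset\R^2$ and $Z_v,Z_w\subset L$ within distance $\varepsilon$ of the origin with the following property. Each of the open wedges $z+\inte K_v$ $(z\in Z_v)$ and $z+\inte K_w$ $(z\in Z_w)$ contains at least $m$ points of $X_0$, and in every two-coloring of $X_0$ one of them is monochromatic.
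\end{claim}

\begin{proof}
For a point $x$ with $n\cdot x<0$, the sets $I_0(x)=L\cap(x-\inte K_v)$ and $I_1(x)=L\cap(x-\inte K_w)$ are bounded open intervals, and neither contains the other. They shrink to a point as $x$ tends to a point of $L$. Start with a short open interval $J_\emptyset\subset L$ around the origin. Suppose that $J_\tau$ is defined for a binary word $\tau$ of length less than $2m-1$. Choose $x_\tau$ near $L$ so that both of its intervals lie in $J_\tau$. Then choose open intervals
$$J_{\tau0}\subset I_0(x_\tau)\setminus I_1(x_\tau),\qquad J_{\tau1}\subset I_1(x_\tau)\setminus I_0(x_\tau).$$
Let $X_0$ be the set of all $x_\tau$.

For each word $\sigma$ of length $2m-1$ pick $z_\sigma\in J_\sigma$. The wedge $z_\sigma+\inte K_v$ contains $x_\tau$ exactly if $\tau0$ is a prefix of $\sigma$, and $z_\sigma+\inte K_w$ contains it exactly if $\tau1$ is. Put $z_\sigma$ into $Z_v$ if $\sigma$ has at least $m$ zeros, and into $Z_w$ otherwise. Given a coloring with colors $0$ and $1$, build $\sigma$ by always appending to the current word $\tau$ the color of $x_\tau$. The wedge selected at $z_\sigma$ is monochromatic.
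\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $v,w$ be a special pair that is not shielded. We first find an $n$ interior to $A_v\cap A_w$ and two local minima $p,q$ of the function $n\cdot x$ on $\overline Q$ such that
\begin{equation}\label{exposed}
p+w-v\notin\overline Q,\qquad q+v-w\notin\overline Q.
\end{equation}
If some interior $n$ is perpendicular to $w-v$, then by general position the global minimum is attained at a single vertex, which serves as both $p$ and $q$.

Otherwise we may suppose that $n\cdot(w-v)>0$ in the interior of $A_v\cap A_w$. For any such $n$, a global minimum serves as $q$. To find $n$ and $p$, take a vertex or a side of $B_{vw}$ whose translate by $w-v$ is not contained in $Q$. As no two sides are parallel, it has an outer normal $-n$ with $n$ interior to $A_v\cap A_w$. It is neither $v$ nor a side at $v$. If it is a vertex, then by general position its translate is outside $\overline Q$, and we take it as $p$. If it is a side, then its translate has no endpoint on the boundary of $Q$ and passes through no vertex. So the translate crosses the boundary wherever it meets it, and some inner point of the side serves as $p$.

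Choose $\rho>0$ so small that the following hold. Within distance $4\rho$ of $v$ and of $w$, the polygon coincides with its angle there. The points $p$ and $q$ minimize $n\cdot x$ on $\overline Q$ within distance $4\rho$ of themselves. The two points in (\ref{exposed}) are farther than $4\rho$ from $Q$.

Let $U_0=(\overline Q-v)\cup(\overline Q-w)$. If $Q+t\subset U_0$, then comparing convex hulls shows that $t$ is on the segment from $-v$ to $-w$. One of the two supporting lines parallel to this segment touches $\overline Q$ in a single vertex, and this forces $t\in\{-v,-w\}$. By compactness there is a positive $\varepsilon<\rho$ such that, whenever $t$ is at distance at least $\rho$ from both $-v$ and $-w$, the translate $Q+t$ has a point farther than $\varepsilon$ from $U_0$.

Apply Claim \ref{tree} with this $\varepsilon$. Call the translates $Q-v+z$ $(z\in Z_v)$ and $Q-w+z$ $(z\in Z_w)$ {\em selected}, and let $U$ be their union. Put $X=X_0\cup(\R^2\setminus U)$. Each selected translate has at least $m$ points of $X$, and in every two-coloring one of them is monochromatic. It remains to show that no other translate $Q+t$ is contained in $\overline U$, for then it has infinitely many points of $X$.

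By the choice of $\varepsilon$ and by symmetry, we may suppose that $t=z-v$, where $|z|<\rho$ and $z\notin Z_v$. If $n\cdot z<0$, then the boundary point $p-v+z$ of $Q+t$ is not in $\overline U$. It avoids the closures of the translates selected for $v$ because $p$ is a local minimum, and those selected for $w$ by (\ref{exposed}). If $n\cdot z\ge0$, then near $z$ the set $\overline U$ is empty or coincides with $z+K_w$, while $Q+t$ coincides with $z+\inte K_v$. Since $K_v\not\subset K_w$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
No two sides of the hexagon are parallel, and $(1,1)$ is its only reflex vertex. The arcs of the other vertices, rounded to whole degrees, are
$$\begin{array}{c|c|c|c|c}
p=(0,0)& v=(0,2)& (2,5)& w=(6,4)& (8,0)\\ \hline
[180,270]&[45,180]&[76,166]&[27,76]&[-90,27]
\end{array}$$
So $v,w$ is the only special pair, and it is narrow. The arc $-(A_v\cap A_w)=[225,256]$ lies in the interior of $A_p$, so $B_{vw}=\{p\}$. The point $p+w-v=(6,2)$ is inside the hexagon, so the pair is shielded. These facts persist under small perturbations of the vertices, and Theorem \ref{pos} gives the first statement. The second is the dual of Claim \ref{tree} for a small $\varepsilon$.
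\end{proof}

\section{Remarks and open problems}
Among polygons in general position, six is the smallest number of vertices for which Theorem \ref{main} can hold.

\begin{claim}\label{pentagon}
No concave polygon in general position with at most five vertices is plane-cover-decomposable.
\end{claim}

\begin{proof}
By Theorem \ref{neg} it is enough to find a special pair that is not shielded. Let $xy$ be a side of the convex hull that is not a side of the polygon. Its outer normal $n$ is interior to $A_x$ and to $A_y$. If these arcs are not nested, then $x,y$ is a special pair. It is not shielded, because a vertex minimizing the inner product with $n$ belongs to $B_{xy}$, and its translates by $\pm(y-x)$ lie on a supporting line. This settles the case when the hull is a triangle, as then neither of $K_x$, $K_y$ contains the other.

In the remaining case the hull is a quadrilateral $y,y',x',x$, the fifth vertex is adjacent to $x$ and $y$, and we may suppose that $A_y\subset A_x$. Orient the circle so that the arcs of $y,y',x',x$ are $[\theta_0,\theta_1],\dots,[\theta_3,\theta_4]$, in this order. Each is shorter than $\pi$, and $\theta_3<\theta_1+2\pi<\theta_4$. It follows that
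$$\theta_4-2\pi<\theta_3-\pi<\theta_2\qquad\text{and}\qquad \theta_2<\theta_1+\pi<\theta_4-\pi<\theta_3.$$
By the first chain of inequalities, $x,y'$ is a special pair, and $\theta_1\in A_x\cap A_{y'}$. By the second, $x'\in B_{xy'}$. The polygon lies in the angle spanned at $x'$ by $x$ and $y'$, and neither of the points $x'\pm(y'-x)$ is in this angle. So the pair is not shielded.
\end{proof}

Theorems \ref{pos} and \ref{neg} do not classify all polygons. Besides those not in general position, they leave open the following case. We used narrowness twice, to find the vector $e$ in Claim \ref{three} and to verify the angle condition of Claim \ref{key}.

\begin{problem}
Suppose that all special pairs of a polygon in general position are shielded, but some are not narrow. When is the polygon plane-cover-decomposable?
\end{problem}

The value of $m(k)$ given by our proof grows very quickly. We do not know whether $m(k)=O(k)$ holds for the hexagon of Theorem \ref{main}, as it does for convex polygons.

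\begin{thebibliography}{99}

\bibitem{DKPPT} G. Dam\'asdi, B. Keszegh, J. Pach, D. P\'alv\"olgyi and G. T\'oth, Coloring geometric hypergraphs: a survey, arXiv:2512.09509.

\bibitem{GV} M. Gibson and K. Varadarajan, Optimally decomposing coverings with translates of a convex polygon, {\em Discrete Comput. Geom.} 46 (2011), 313--333.

\bibitem{KP} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable into many coverings, {\em Comput. Geom.} 47 (2014), 585--588; arXiv:1207.0672.

\bibitem{P80} J. Pach, Decomposition of multiple packing and covering, in: {\em 2. Kolloquium \"uber Diskrete Geometrie}, Salzburg, 1980, 169--178.

\bibitem{P86} J. Pach, Covering the plane with convex polygons, {\em Discrete Comput. Geom.} 1 (1986), 73--81.

\bibitem{PP} J. Pach and D. P\'alv\"olgyi, Unsplittable coverings in the plane, {\em Adv. Math.} 302 (2016), 433--457.

\bibitem{PPT} J. Pach, D. P\'alv\"olgyi and G. T\'oth, Survey on decomposition of multiple coverings, in: {\em Geometry -- Intuitive, Discrete, and Convex}, Bolyai Soc. Math. Stud. 24, Springer, 2013, 219--257.

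\bibitem{PTT09} J. Pach, G. Tardos and G. T\'oth, Indecomposable coverings, {\em Canad. Math. Bull.} 52 (2009), 451--463.

\bibitem{P10} D. P\'alv\"olgyi, Indecomposable coverings with concave polygons, {\em Discrete Comput. Geom.} 44 (2010), 577--588.

\bibitem{Pth} D. P\'alv\"olgyi, {\em Decomposition of Geometric Set Systems and Graphs}, PhD thesis, EPFL, 2010; arXiv:1009.4641.

\bibitem{PT10} D. P\'alv\"olgyi and G. T\'oth, Convex polygons are cover-decomposable, {\em Discrete Comput. Geom.} 43 (2010), 483--496.

\bibitem{TT07} G. Tardos and G. T\'oth, Multiple coverings of the plane with triangles, {\em Discrete Comput. Geom.} 38 (2007), 443--450.

\end{thebibliography}

\end{document}
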